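# Refresh-Free Oblivious QRAM: Private and Verifiable Delegated Quantum Queries from One-Way Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Oblivious Quantum Random Access Memory (QRAM) lets a small quantum client query, in superposition, a database of $N$ records held by an untrusted server. The protocol of Xu, Tan, Ding and Szefer uploads the database repeatedly, at an amortized cost of $\Omega(N^{11/12})$ cells per query. Its cheaper variant reveals repeated addresses, and its decoys detect only some deviations. This paper gives a protocol in which one upload serves all queries until the server is caught cheating. A query takes one round and implements the clean QRAM oracle exactly, and the server performs only ordinary QRAM lookups. Assuming post-quantum one-way functions, a malicious server learns nothing about the addresses or the data and cannot alter a query undetected. For every constant $\gamma>0$, the protocol uses $N^{1+\gamma}$ cells and $\mathrm{polylog}(N)$ lookups per query, with negligible error. It can instead use $O(N)$ cells and $O(N^\gamma)$ lookups, with any fixed inverse-polynomial error. A lower bound shows that no protocol of this form attains both near-linear storage and a constant number of lookups.

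## 1 Introduction

Encrypting an outsourced database does not hide which records its owner reads. Classically, Oblivious RAM (ORAM) solves this problem by moving records after they are accessed [3]. A quantum algorithm needs more. It reads a superposition of addresses through a QRAM [2], and any record of the address left in the memory destroys the interference on which the algorithm depends.

Xu, Tan, Ding and Szefer [1] formulated this problem as oblivious QRAM (OQRAM) and gave two protocols for $N=2^n$ records of $m$ bits. The first hides addresses with a quantum-secure pseudorandom permutation (qPRP). It replaces the whole layout after at most about $N^{1/12}$ queries, and between replacements the server can tell whether two queries read the same address. The second uses a quantum one-time pad (qOTP) and has no such leakage, but it replaces the layout after every query. In both, communication per query is exponential in $n$. Privacy is proved for an honest-but-curious server, and full verification is left open.

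The layout is refreshed because the server may remember what it has seen. With quantum messages, the client can test whether it did. In the protocol below, the client secret-shares its query and keeps the sharing randomness in superposition. When the shares return, it checks that this superposition is intact. Passing the check certifies both that the lookup was performed and that the server retained nothing about the key. The same layout can then be used again.

Related primitives give parts of this guarantee. Blind quantum computation hides an entire circuit, at a cost of $\Omega(N)$ communication for one QRAM call [1, 5]. Quantum private queries detect a curious server with constant probability [4]. Ananth, Bhardwaj and Gulati [6] obtain quantum private information retrieval (PIR) with polylogarithmic communication from one-way functions. Their scheme rests on distributed point functions, which the server evaluates across the whole database. Doubly efficient PIR lets the server read only a few cells, but it is known from Ring-LWE [7] or from nonstandard conjectures [8–10], and it does not certify that a superposition survives. From one-way functions, classical secret-key PIR is known with communication $\widetilde O(\sqrt N)$ [11], and there is a black-box barrier to double efficiency [12].

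The contributions of this work are the following.

- **A refresh-free protocol.** With $N^{1+\gamma}$ server cells, a query costs $n^{O(1/\gamma)}(n+m)$ qubits and no upload. This is exponentially less total communication than in [1]. Between queries the client stores one key. The clean oracle takes one round, where [1] needs two.
- **Full security against a malicious server.** Any $T$ adaptive queries can be simulated from the public parameters alone. The error is that of a pseudorandom function plus $\sqrt{2T}\,N^{-t/4}$, for a free parameter $t$ (Theorem 8).
- **A linear-storage setting.** With $O(N)$ cells, the communication exponent falls from $11/12$ to any $\gamma>0$, for any fixed inverse-polynomial error (Corollary 10).
- **A lower bound.** The protocol makes more lookups than the single one of [1]. Some increase is necessary: a one-round refresh-free protocol with near-linear storage needs $\Omega(n/\log n)$ lookups (Theorem 11).

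Sec. 2 reviews the tools, and Sec. 3 defines security. Sec. 4 gives the protocol and Sec. 5 two variants. Sec. 6 proves security, Sec. 7 treats costs and the lower bound, and Sec. 8 concludes.

## 2 Background

### 2.1 Quantum Query and QRAM

A database $D:\{0,1\}^n\to\{0,1\}^m$ defines the oracle
$$O_D:|i\rangle_A|b\rangle_M\mapsto|i\rangle_A|b\oplus D[i]\rangle_M .$$
Let $\mathsf H_M$ apply a Hadamard gate to each qubit of $M$. Then
$$O_D=\mathsf H_M Z_D\mathsf H_M,\qquad Z_D|i,b\rangle=(-1)^{b\cdot D[i]}|i,b\rangle. \tag{1}$$
For any register, $|+\rangle$ denotes the uniform superposition. Logarithms are to base 2.

### 2.2 Polynomial Encodings

All fields have characteristic two, and $\mathrm{tr}$ denotes the trace to $\mathbb F_2$. The maps $y\mapsto(-1)^{\mathrm{tr}(zy)}$, indexed by $z$, are the additive characters of the field.

A database stored as a low-degree polynomial can be read at a hidden point by evaluating the polynomial along a random curve through that point. This technique goes back to Beaver and Feigenbaum [13]. Storing such an encoding on one server under a secret relabeling is the idea of Boyle et al. [8] and Canetti et al. [9]. For unboundedly many queries, the security of their schemes is a conjecture. Kerenidis and de Wolf [14] used phases to collect the answers of a linear PIR scheme.

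### 2.3 Quantum Authentication and Key Recycling

Polynomial shares with secret multipliers and shifts form a quantum authentication code. The masks used here are a large-field version of the signed polynomial code [15, 16]. Analyzing authentication as a test of entangled pairs is due to Barnum et al. [17]. It is also known that suitable authentication keys can be reused after acceptance [18–20].

Those recycling results concern a message that is meant to arrive unchanged. Here the server must compute on the message, using a table built from the key. The new step is a layout for which that computation is a diagonal unitary independent of the authentication key. The recycling argument is proved directly below.

## 3 System and Threat Model

### 3.1 System Model

The parties are as in [1]. A trusted client owns $D$, prepares a classical layout, and uploads it. The server provides QRAM lookups on that layout. After setup, the client keeps only a classical key. Queries are sequential: each is accepted or rejected before the next begins.

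### 3.2 Adversarial Model

The server is an arbitrary quantum polynomial-time machine with memory that persists across queries. It may know or choose $D$, and it may collude with the algorithm issuing the queries. An honest-but-curious server is a special case.

### 3.3 Leakage Profile

The server learns the public size parameters, the number and timing of the queries, and whether the client aborts. The abort event must itself be independent of the data and the addresses.

### 3.4 Security Goals

Correctness requires that, with an honest server, the client always accepts and applies exactly $O_D$. One definition covers address privacy, data confidentiality and verifiability.

**Definition 1 (Simulation security).** In the *real experiment*, an adversary $\mathcal A$ chooses $D$, receives the layout, and makes at most $T$ queries. In each query it hands the client registers $A,M$, possibly entangled with its own memory, and then plays the server. If the client accepts, $\mathcal A$ gets $A,M$ back. Otherwise $\mathcal A$ is told of the abort, $A,M$ are discarded, and no further query is answered. Finally $\mathcal A$ outputs a bit.

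In the *ideal experiment*, an efficient simulator that knows only the public parameters supplies the layout and exchanges messages with the server. It has no access to $D$, $A$ or $M$. It ends each query by announcing accept or abort. On accept, a trusted party applies $O_D$ to $A,M$ and returns them. An abort has the same effect as in the real experiment.

For a fixed simulator, the *error against $\mathcal A$* is the absolute difference between the probabilities of output 1 in the two experiments.

### 3.5 Out-of-scope Guarantees

The database is read-only, and honest operations are noiseless. The server can always force an abort. The client must then erase its key, and further queries require a new setup. Side channels are not considered.

## 4 Refresh-Free Oblivious QRAM Protocol

### 4.1 Functionality and Notation

**Parameters.** Fix integers $t\ge1$ and $2\le\ell\le n$, and set
$$h=\lceil N^{1/\ell}\rceil,\qquad q=t\ell h .$$
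The protocol uses three fields.

- $\mathbb F$ is the smallest binary field with at least $q+h$ elements. Since $q\ge2h$, it satisfies $3h\le|\mathbb F|\le3q$.
- $\mathbb G$ is the extension of $\mathbb F$ of degree $\ell-1$, identified with $\mathbb F^{\ell-1}$ through a fixed basis.
- $\mathbb W$ is the smallest extension of $\mathbb F$ with $|\mathbb W|\ge\max(2^m,|\mathbb G|)$. Its bit length is $w\le m+\log|\mathbb G|$.

Because $|\mathbb G|\ge(3h)^{\ell-1}\ge3\sqrt N$,
$$\delta:=(2/|\mathbb G|)^t\le N^{-t/2}. \tag{2}$$

Fix an $\mathbb F_2$-basis of $\mathbb W$ and its trace-dual basis. Records and table entries are written in the first basis, and bus values in the second. Shorter strings are padded with zeros. For a bus value $e$ and an entry $d$, the bit $\mathrm{tr}(ed)$ is then the inner product of their bit strings.

**Encoding.** Choose a set $\mathbb F_0\subset\mathbb F$ of size $h$ and distinct points $\theta_1,\dots,\theta_q\in\mathbb F\setminus\mathbb F_0$. Let $L_1,\dots,L_q$ be the Lagrange basis polynomials of these points. Using its base-$h$ digits, identify each address $i$ with a point $(u,v)\in\mathbb F_0\times\mathbb F_0^{\ell-1}$.

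Let $P$ be the $\ell$-variate polynomial over $\mathbb W$, of degree less than $h$ in each variable, with $P(u,v)=D[i]$. At unused points of the grid $\mathbb F_0^\ell$, set $P=0$.

**Shares.** Consider a basis state $\sigma=(i,b)$ of $AM$ and randomness $\omega=(r,r')\in\mathbb G^t\times\mathbb W^t$. Define
$$f(\zeta)=v+\sum_{k=1}^t r_k(\zeta-u)^k,\qquad g(\zeta)=b+\sum_{k=1}^t r'_k(\zeta-u)^k .$$
The $j$-th address share and bus share are
$$c_j=f(\theta_j)\in\mathbb G,\qquad s_j=L_j(u)\,g(\theta_j)\in\mathbb W. \tag{3}$$

### 4.2 Protocol Overview

The server stores $q$ tables. Table $j$ holds the slice $P(\theta_j,\cdot)$, encrypted and relabeled by a secret affine map. A query sends one masked pair of shares, called a *probe*, to each table. Each lookup contributes a phase. Once the encryption pads are cancelled, these phases multiply to $(-1)^{b\cdot D[i]}$ for every $\omega$. An honest server therefore leaves the register holding $\omega$ undisturbed, and the client checks this.

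> **Protocol 1: Refresh-free OQRAM**
>
> *Offline setup, run once.*
>
> 1. Sample a key $K$ and upload the layout (4).
>
> *Online query on registers $A,M$.*
>
> 2. Apply $\mathsf H_M$. Prepare a register $R$ for $\omega$ in the state $|+\rangle$, and registers $Q=Q_1\cdots Q_q$ in the state $|0\rangle$.
> 3. Controlled on $A,M,R$, XOR the probe (5) into $Q_j$ for each $j$.
> 4. Apply the phase $(-1)^{\mathrm{pad}_j}$ of (6) to each $Q_j$, and send $Q$.
> 5. The server applies $U_C$ of (7) and returns $Q$.
> 6. Repeat step 3. Test whether $Q$ is in $|0\rangle$ and $R$ is in $|+\rangle$.
> 7. If the test passes, apply $\mathsf H_M$ and accept. Otherwise discard all registers, erase $K$, and abort.

### 4.3 Offline Setup Phase

The client derives the following values from a pseudorandom function with key $K$.

- For each $j$, it derives multipliers $(a_j,\alpha_j)\in\mathbb G\times\mathbb W$ and shifts $(x_j,\xi_j)\in\mathbb G\times\mathbb W$. A multiplier equal to 0 is replaced by 1.
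- For each $j$ and $y\in\mathbb G$, it derives pads $p_j(y)\in\mathbb W$ and $p'_j(y)\in\mathbb F_2$.

For each $j$ and $c\in\mathbb G$, put $y=a_jc+x_j$ and $d=\alpha_j^{-1}P(\theta_j,c)$. Cell $y$ of table $j$ holds the pair
$$C_j[y]=d+p_j(y),\qquad C'_j[y]=\mathrm{tr}(\xi_jd)+p'_j(y). \tag{4}$$
The bit $C'_j[y]$ will cancel the phase caused by shifting the bus. The full layout $C$ has $S=q|\mathbb G|$ cells of $w+1$ bits.

### 4.4 Online Masked Query

The $j$-th probe is
$$(y_j,e_j)=(a_jc_j+x_j,\ \alpha_js_j+\xi_j)\in\mathbb G\times\mathbb W. \tag{5}$$
The client's phase on a basis state $|y,e\rangle$ of $Q_j$ is given by
$$\mathrm{pad}_j(y,e)=\mathrm{tr}\big(e\,p_j(y)\big)+p'_j(y). \tag{6}$$

For each $j$, the server applies Hadamards to the $e$-part of $Q_j$ and appends one qubit in the state $|-\rangle$. It uses these $w+1$ qubits as the bus of one standard lookup in table $j$ at address $y$, and then repeats the Hadamards. As in (1), the combined effect is the diagonal unitary
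$$U_C=\bigotimes_{j=1}^q\sum_{y,e}(-1)^{\varphi_j(y,e)}|y,e\rangle\langle y,e|,\qquad \varphi_j(y,e)=\mathrm{tr}\big(e\,C_j[y]\big)+C'_j[y]. \tag{7}$$

## 5 Protocol Variants and Extensions

### 5.1 Serial Probes for a Small Client

The client need not hold all $q$ probes at once. It can prepare $Q_j$, send it, uncompute it on return, and measure it before preparing $Q_{j+1}$. It records whether any outcome was nonzero, tests $R$ after the last probe, and only then announces its verdict. This variant takes $q$ rounds. Apart from arithmetic workspace, it stores only $A,M,R$ and one probe.

### 5.2 Private Retrieval of Classical Records

Running Protocol 1 on $|i\rangle|0^m\rangle$ retrieves $D[i]$ privately and verifiably. Counting a QRAM lookup as one memory access, this is a doubly efficient secret-key PIR scheme from one-way functions, in which the server performs no cryptographic operations. It lies outside the classical barrier of [12] because its messages are quantum and its key is retired on abort.

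## 6 Security Discussion

This section first proves correctness and states the only assumption. It then compares the client's test with a stricter test that can be simulated exactly.

### 6.1 Correctness

**Lemma 2 (Sharing).** *Fix $\sigma=(i,b)$.*

1. *For every $\omega$, $\ \sum_j\mathrm{tr}\big(s_jP(\theta_j,c_j)\big)=b\cdot D[i]$.*
2. *The vector $(c_j)_j$ is an $\mathbb F_2$-affine function of $r$. For uniform $r$, any $t$ of its coordinates are jointly uniform. The same holds for $(s_j)_j$ and $r'$.*

*Proof.* View $f$ as a tuple of $\ell-1$ polynomials over $\mathbb F$. The polynomial $\widetilde P(\zeta)=g(\zeta)P(\zeta,f(\zeta))$ has degree at most $t+\ell(h-1)t<q$. Interpolation gives
$$\sum_js_jP(\theta_j,c_j)=\sum_jL_j(u)\widetilde P(\theta_j)=\widetilde P(u)=b\,D[i].$$
Taking traces proves the first claim.

Affinity is immediate from (3). For any $t$ indices $j$, the matrix $\big((\theta_j-u)^k\big)_{j,\,1\le k\le t}$ is invertible, because the elements $\theta_j-u$ are distinct and nonzero. Also $L_j(u)\ne0$, because $u$ is not an interpolation point. This proves the second claim. ∎

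**Proposition 3 (Exact correctness).** *With an honest server, the client accepts with probability 1 and applies $O_D$ to $A,M$.*

*Proof.* Let $d=\alpha_j^{-1}P(\theta_j,c_j)$. By (4)–(7),
$$\varphi_j(y_j,e_j)+\mathrm{pad}_j(y_j,e_j)=\mathrm{tr}\big((e_j+\xi_j)d\big)=\mathrm{tr}\big(s_jP(\theta_j,c_j)\big).$$
Summing over $j$ and applying Lemma 2 gives, modulo 2,
$$\sum_j\mathrm{pad}_j(y_j,e_j)=b\cdot D[i]+\sum_j\varphi_j(y_j,e_j). \tag{8}$$
Steps 3–6 therefore multiply $|\sigma\rangle|\omega\rangle|0\rangle_Q$ by $(-1)^{b\cdot D[i]}$, for every $\omega$. The test passes, and (1) completes the proof. ∎

### 6.2 Cryptographic Assumptions

**Definition 4 (Post-quantum pseudorandom function).** A keyed function with security parameter $\lambda$ is a *post-quantum PRF* if every quantum polynomial-time distinguisher making classical queries has negligible advantage $\varepsilon_{\mathsf{prf}}$ in telling it from a random function.

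Such functions exist if post-quantum one-way functions exist (see [21]). The client evaluates the PRF in superposition, but security against classical queries suffices. Only $S+q$ inputs are ever used, so a reduction can query all of them in advance.

### 6.3 Privacy and Verifiability against a Malicious Server

Let $\Omega=(\mathbb G\times\mathbb W)^q$. Write $\mathbf a$ for the list of multipliers and $\mathbf x\in\Omega$ for the list of shifts. The list of probes is then $\eta_{\mathbf a}(\sigma,\omega)+\mathbf x$, where
$$\eta_{\mathbf a}(\sigma,\omega)=(a_jc_j,\ \alpha_js_j)_{j\le q}.$$
Each $z=(z_j,z'_j)_j\in\Omega$ defines a character
$$\chi_z\big((y_j,e_j)_j\big)=(-1)^{\sum_j[\mathrm{tr}(z_jy_j)+\mathrm{tr}(z'_je_j)]}.$$

In the lemmas below, the multipliers are derived from a truly random function. They are thus independent and nonzero, and each takes any given value with probability at most $2/|\mathbb G|$.

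The first lemma shows that a nontrivial phase attack almost always moves $R$ to a state orthogonal to $|+\rangle$.

**Lemma 5 (Detection of phase attacks).** *Let $\kappa_{\mathbf a}(\sigma,z)=\mathbb E_\omega\,\chi_z(\eta_{\mathbf a}(\sigma,\omega))$. For every $\sigma$ and every $z\ne0$,*
$$\mathbb E_{\mathbf a}\,|\kappa_{\mathbf a}(\sigma,z)|^2\le\delta .$$

*Proof.* Since $r$ and $r'$ are independent,
$$\kappa_{\mathbf a}(\sigma,z)=\mathbb E_r(-1)^{\sum_j\mathrm{tr}(z_ja_jc_j)}\cdot\mathbb E_{r'}(-1)^{\sum_j\mathrm{tr}(z'_j\alpha_js_j)} .$$
Suppose some $z_j$ is nonzero. If none is, some $z'_j$ is nonzero, and the same argument applies to the second factor.

Let $\Lambda$ be the set of $\mathbf v\in\mathbb G^q$ for which $r\mapsto\sum_j\mathrm{tr}(\mathbf v_jc_j)$ is constant. It is an additive group. By Lemma 2, it contains no nonzero vector of Hamming weight at most $t$. A nonconstant affine Boolean function is balanced, so the first factor vanishes unless $(z_ja_j)_j\in\Lambda$.

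If $(z_j)_j$ has weight at most $t$, this never happens. Otherwise, choose $t$ positions in its support and fix the multipliers at all other positions. At most one choice of the remaining $t$ multipliers gives a vector in $\Lambda$, since two such vectors would differ by a nonzero element of $\Lambda$ of weight at most $t$. That choice has probability at most $\delta$. The claim follows because $|\kappa_{\mathbf a}|\le1$. ∎

Next, place the shifts in a quantum register $X$ held by the client. Step 3 becomes the involution
$$\mathsf{Ld}:|\sigma,\omega\rangle|\mathbf x\rangle_X|\mathbf y\rangle_Q\mapsto|\sigma,\omega\rangle|\mathbf x\rangle_X|\mathbf y+\eta_{\mathbf a}(\sigma,\omega)+\mathbf x\rangle_Q .$$
Let $E$ be the adversary's memory. For a vector $\psi$ on $AME$ and a unitary $V$ on $QE$, the state just before the test is
$$\Psi_{\mathbf a}=\mathsf{Ld}\;V\;\mathsf{Ld}\;|\psi\rangle|+\rangle_R|+\rangle_X|0\rangle_Q. \tag{9}$$
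The *ordinary test* and the *strict test* accept on the projectors
$$\Pi=|+\rangle\langle+|_R\otimes|0\rangle\langle0|_Q,\qquad \Pi'=\Pi\otimes|+\rangle\langle+|_X .$$
The strict test also checks that the shifts are undisturbed. It is used only in the proof.

Define operators on $E$ by $V_{\mathbf y}=\langle\mathbf y|_Q\,V\,|\mathbf y\rangle_Q$ and $\widehat V_z=\mathbb E_{\mathbf y}\,\chi_z(\mathbf y)V_{\mathbf y}$.

**Lemma 6 (The two tests nearly agree).** *Suppose $\psi$ and $V$ do not depend on $\mathbf a$. Then*
$$\Pi'\Psi_{\mathbf a}=(\widehat V_0\psi)\otimes|+\rangle_R|+\rangle_X|0\rangle_Q$$
*and*
$$\mathbb E_{\mathbf a}\big\|(\Pi-\Pi')\Psi_{\mathbf a}\big\|^2\le\delta\big(\|\psi\|^2-\|\widehat V_0\psi\|^2\big).$$

*Proof.* Write $\psi=\sum_\sigma|\sigma\rangle\psi_\sigma$. On the branch $(\sigma,\omega,\mathbf x)$, the operator $\langle0|_Q\,\mathsf{Ld}\,V\,\mathsf{Ld}\,|0\rangle_Q$ acts on $E$ as
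$$V_{\eta_{\mathbf a}(\sigma,\omega)+\mathbf x}=\sum_z\chi_z(\eta_{\mathbf a}(\sigma,\omega))\,\chi_z(\mathbf x)\,\widehat V_z .$$
The states $|\chi_z\rangle=|\Omega|^{-1/2}\sum_{\mathbf x}\chi_z(\mathbf x)|\mathbf x\rangle$ are orthonormal, and $|\chi_0\rangle=|+\rangle$. Projecting $R$ onto $|+\rangle$ averages over $\omega$, so
$$\Pi\Psi_{\mathbf a}=|+\rangle_R|0\rangle_Q\sum_{\sigma,z}\kappa_{\mathbf a}(\sigma,z)\,|\sigma\rangle\,|\chi_z\rangle_X\,\widehat V_z\psi_\sigma .$$
The strict test keeps exactly the terms with $z=0$, for which $\kappa_{\mathbf a}=1$. This proves the first identity.

The remaining terms are mutually orthogonal. Lemma 5 therefore gives
$$\mathbb E_{\mathbf a}\big\|(\Pi-\Pi')\Psi_{\mathbf a}\big\|^2\le\delta\sum_{z\ne0}\|\widehat V_z\psi\|^2 .$$
By Parseval's identity, $\sum_z\|\widehat V_z\psi\|^2=\mathbb E_{\mathbf y}\|V_{\mathbf y}\psi\|^2\le\|\psi\|^2$. Subtracting the $z=0$ term completes the proof. ∎

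**Lemma 7 (The strict test is a test of entangled pairs).** *Suppose $A,M,R,X,Q$ are discarded on rejection. Then preparing (9) and applying the strict test has exactly the same effect as the following procedure: prepare*
$$|\Phi\rangle=|\Omega|^{-1/2}\sum_{\mathbf x}|\mathbf x\rangle_X|\mathbf x\rangle_Q,$$
*apply $V$, and test whether $XQ$ is still in $|\Phi\rangle$, resetting it to $|+\rangle|0\rangle$ on acceptance.*

*Proof.* Let $\mathsf{Sh}$ add $\eta_{\mathbf a}(\sigma,\omega)$ to $X$, and let $\mathsf{Cp}$ add $X$ to $Q$. Then $\mathsf{Ld}=\mathsf{Sh}\,\mathsf{Cp}\,\mathsf{Sh}$. The involution $\mathsf{Sh}$ commutes with $V$, because they act on different registers. It also fixes every state in which $X$ is in $|+\rangle$. Hence
$$\Psi_{\mathbf a}=\mathsf{Sh}\,\Psi^\circ,\qquad \Psi^\circ=\mathsf{Cp}\,V\,\mathsf{Cp}\,|\psi\rangle|+\rangle_R|+\rangle_X|0\rangle_Q,$$
and $\mathsf{Sh}\,\Pi'=\Pi'=\Pi'\,\mathsf{Sh}$.

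The accepting branch is therefore $\Pi'\Psi^\circ$, and the rejecting branch is $\mathsf{Sh}(I-\Pi')\Psi^\circ$. In the latter, $\mathsf{Sh}$ acts only on discarded registers and can be omitted. In $\Psi^\circ$ the register $R$ is still in $|+\rangle$. Since $\mathsf{Cp}|+\rangle_X|0\rangle_Q=|\Phi\rangle$, the strict test on $\Psi^\circ$ is the stated procedure. ∎

**Theorem 8 (Malicious security without refresh).** *Protocol 1 has a simulator such that, against every adversary making at most $T$ queries, the error is at most*
$$\varepsilon_{\mathsf{prf}}+\sqrt{2T\delta}\ \le\ \varepsilon_{\mathsf{prf}}+\sqrt{2T}\,N^{-t/4}.$$
*Here $\varepsilon_{\mathsf{prf}}$ is the advantage of a PRF distinguisher that makes $S+q$ classical queries and runs the adversary with $\mathrm{poly}(S,m,T)$ additional time.*

*Proof.* The simulator uploads a uniformly random layout $C$. For each query it prepares $|\Phi\rangle_{XQ}$, applies $U_C$ to $Q$, and sends $Q$. When $Q$ returns, it accepts if and only if $XQ$ passes the test for $|\Phi\rangle$.

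Assume that the adversary makes exactly $T$ queries unless an abort occurs, and that it always replies with a register of the right size. This loses no generality, since an adversary that stops or withholds a reply can send dummy registers and ignore the results. The proof uses five hybrids.

**Hybrid $H_0$: Real execution.**

**Hybrid $H_1$: Replace the PRF by a random function.** A distinguisher queries all $S+q$ inputs and runs the experiment from the resulting table. The output probability changes by at most $\varepsilon_{\mathsf{prf}}$.

**Hybrid $H_2$: Remove the pads.** By (8), the phase in step 4 equals $Z_D$ on $AM$ together with $U_C$ on $Q$. Let the client apply these operators instead, and move $Z_D$ before step 3, with which it commutes. The pads now appear only in (4). There they make $C$ uniform and independent of $(D,\mathbf a,\mathbf x)$, so $C$ can be sampled directly. The experiment is unchanged.

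**Hybrid $H_3$: Purify the shifts.** At setup, prepare $X$ in $|+\rangle$ and use it in place of $\mathbf x$ in every query. The register serves only as a computational-basis control, so the experiment is again unchanged.

**Hybrid $H_4$: Use the strict test in every query.** Each accepted query now leaves $X$ in $|+\rangle$, so every query has the form (9). The vector $\psi$ is the state after $Z_D\mathsf H_M$, and $V$ is $U_C$ followed by the adversary's purified operation.

By Lemma 7, the exchange with the server is exactly that of the simulator. On acceptance, $AM$ undergoes $\mathsf H_MZ_D\mathsf H_M=O_D$. On rejection it is discarded. Thus $H_4$ is the ideal experiment.

It remains to compare $H_3$ and $H_4$. Condition on $D$ and $C$, which are independent of $\mathbf a$. Purify the adversary, set discarded registers aside, and record each verdict coherently in a fresh qubit. Let $\Theta_k^{\mathbf a}$ be the final pure state when the first $k$ tests are strict and the rest are ordinary. Then $k=0$ is $H_3$ and $k=T$ is $H_4$.

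The computations of $\Theta_{k-1}^{\mathbf a}$ and $\Theta_k^{\mathbf a}$ differ only at the $k$-th test, and only on the branch where the first $k-1$ strict tests accepted. On that branch, the state before the test is a vector $\Psi_{\mathbf a}^{(k)}$ of the form (9), with an unnormalized input $\psi_k$.

By induction and the first identity of Lemma 6, $\psi_k$ does not depend on $\mathbf a$. Moreover, $\|\psi_1\|=1$ and $\|\psi_{k+1}\|=\|\widehat V_0\psi_k\|$, where $V$ is the unitary of query $k$ and $\psi_{T+1}$ is the final accepting branch.

The outputs of the two tests differ by
$$(\Pi-\Pi')\Psi_{\mathbf a}^{(k)}\otimes\big(|\mathrm{accept}\rangle-|\mathrm{abort}\rangle\big),$$
and the same isometry follows in both computations. Lemma 6 and Jensen's inequality give
$$\mathbb E_{\mathbf a}\big\|\Theta_{k-1}^{\mathbf a}-\Theta_k^{\mathbf a}\big\|\le\sqrt{2\delta\big(\|\psi_k\|^2-\|\psi_{k+1}\|^2\big)} .$$
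The differences $\|\psi_k\|^2-\|\psi_{k+1}\|^2$ sum to at most 1. By the triangle and Cauchy–Schwarz inequalities,
$$\mathbb E_{\mathbf a}\big\|\Theta_0^{\mathbf a}-\Theta_T^{\mathbf a}\big\|\le\sqrt{2T\delta}.$$
The trace distance of two pure states is at most their Euclidean distance. The output probabilities of $H_3$ and $H_4$ therefore differ by at most $\sqrt{2T\delta}$, and (2) completes the proof. ∎

### 6.4 Security of the Serial Variant

**Proposition 9.** *Proposition 3 and Theorem 8 also hold for the variant of Sec. 5.1.*

*Proof.* The client's operations for probe $j$ act on $Q_j$ and use $A,M,R$ only as computational-basis controls. They commute with its operations for other probes and with the adversary's operations on other registers. All preparations can thus be moved to the start of the query, and all uncomputations and measurements to the end.

No outcome is announced before the verdict, and the individual outcomes are discarded on rejection. The result is Protocol 1, run against an adversary that handles the probes in order. The simulator sends its probes in the same order. ∎

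## 7 Protocol Resource Estimation and Deployment Discussion

### 7.1 Resource Model and Protocol Costs

Since $h\le2N^{1/\ell}$ and $|\mathbb F|\le3q$, the numbers of lookups and cells satisfy
$$q\le2t\ell N^{1/\ell},\qquad S\le(3q)^\ell\le(6t\ell)^\ell N. \tag{10}$$
A probe has $\log|\mathbb G|+w=O(m+\log S)$ qubits. The tables are separate, so the lookups run in parallel. In the bucket-brigade accounting of [1], the server uses $O(S)$ QRAM resources and depth $O(m+\log S)$.

The client uses $q\cdot\mathrm{poly}(t,m,\log S,\lambda)$ gates per query. It accumulates $\prod_k(u-\theta_k)$ once, by in-place multiplication by nonzero factors. Each $L_j(u)$ follows from this product by one division and a public constant. The serial client needs $O(t(m+\log S))$ qubits, plus ancillas for field arithmetic and the PRF. For constant $t$ and $\log S=O(n)$, this is the $O(n+m+anc)$ client of [1].

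Setup evaluates $P$ by $\ell$ passes of univariate interpolation and evaluation. With fast polynomial arithmetic it takes classical time $S\cdot\mathrm{poly}(m,\log S,\lambda)$.

**Corollary 10 (Parameter choices).** *Fix constants $0<\gamma\le1$ and $c>0$. For all large $n$, Protocol 1 achieves each of the following, with probes of $O(n+m)$ qubits.*

- *(a) At most $N^{1+\gamma}$ cells, $n^{O(1/\gamma)}$ lookups, and error at most $\varepsilon_{\mathsf{prf}}+\sqrt{2T}\,2^{-n^2/4}$.*
- *(b) $N\cdot2^{O(\sqrt{n\log n})}$ cells, $2^{O(\sqrt{n\log n})}$ lookups, and the same error.*
- *(c) $O(N)$ cells, $O(N^\gamma)$ lookups, and error at most $\varepsilon_{\mathsf{prf}}+\sqrt{2T}\,N^{-c}$.*

*Proof.* Apply (10) and Theorem 8.

For (a), take $t=n$ and $\ell=\lfloor\gamma n/\log(6n^2)\rfloor$. Then $(6t\ell)^\ell\le(6n^2)^\ell\le N^\gamma$ and $N^{1/\ell}\le(6n^2)^{2/\gamma}$.

For (b), take $t=n$ and $\ell=\lceil\sqrt{n/\log n}\,\rceil$. For (c), take $t=\lceil4c\rceil$ and $\ell=1+\lceil1/\gamma\rceil$. In each case $\log S=O(n)$. ∎

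When $N$ is polynomially related to $\lambda$, the error in (a) and (b) is negligible for every polynomial $T$. The value of $T$ need not be known at setup.

| Scheme | Server cells | Lookups per query | Cells uploaded per query | Address leakage | Malicious server |
|---|---|---|---|---|---|
| qPRP [1] | $N$ | 1 or 2 | $\Omega(N^{11/12})$ | Repetitions within an epoch | Decoy checks |
| qOTP [1] | $N$ | 1 or 2 | $N$ | None | Decoy checks |
| Corollary 10(a) | $N^{1+\gamma}$ | $\mathrm{polylog}(N)$ | 0 | None | Full simulation |
| Corollary 10(b) | $N^{1+o(1)}$ | $N^{o(1)}$ | 0 | None | Full simulation |
| Corollary 10(c) | $O(N)$ | $O(N^\gamma)$ | 0 | None | Full simulation |

*Table 1: Costs and guarantees, up to the stated errors. The last three rows need one initial upload. A lookup transmits $O(n+m)$ qubits here and $O(n+m+\tau)$ in [1], where $\tau$ is the length of the encryption randomness. The clean oracle takes two lookups in [1].*

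### 7.2 Necessity of Several Lookups

Call a protocol *static with $q$ lookups* if it has the following form.

- The server stores $S$ classical cells of $B$ bits.
- Between queries, the client keeps only a fixed classical string of $k$ bits, which may depend on $D$.
- In a query, the client sends $q$ address–bus pairs. The honest server applies one lookup to each and returns them.

Protocol 1 has this form once its tables are concatenated and the client supplies the Hadamards and the $|-\rangle$ qubits.

**Theorem 11 (Storage–lookup tradeoff).** *Suppose a static protocol with $q$ lookups is exactly correct and has error at most $S^{-3}/128$ against efficient two-query adversaries. Then*
$$N/3\le k+14\,qB\,S^{2q/(2q+1)} .$$

The proof is in Appendix A. For $k,B\le\mathrm{poly}(n)$, a single lookup requires $S\ge N^{3/2}/\mathrm{poly}(n)$, and storage $S\le N\,\mathrm{poly}(n)$ requires $q=\Omega(n/\log n)$. A static protocol with this level of security therefore cannot keep both the $N$ cells and the single lookup of [1].

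### 7.3 Comparison with Blind Computation and Private Retrieval

Corollary 10(a) communicates exponentially less than blind evaluation of the QRAM circuit [5]. It has polylogarithmic communication under the same assumption as [6], while replacing the server's evaluation over the whole database by polylogarithmically many lookups. The price of that improvement is a secret-key setup. It matches the $N^{1+\gamma}$ storage and polylogarithmic access count of [7], in the secret-key setting with quantum messages, using only one-way functions. It also certifies that the coherent oracle $O_D$ was applied, which PIR privacy alone does not guarantee.

## 8 Conclusion

Oblivious QRAM does not require periodic refresh. One test on the client's sharing randomness verifies the query and permits reuse of the key. This gives a one-round protocol from post-quantum one-way functions, with polylogarithmic overhead per query and full security against a malicious server. Open problems include tolerating noisy lookups, supporting writes, and closing the gap between $\Omega(n/\log n)$ and $N^\gamma$ lookups at linear storage.

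## References

[1] S. Xu, Y. Tan, Y. Ding, J. Szefer. OQRAM: Oblivious quantum random access memory for securing delegated quantum queries. arXiv:2607.27171, 2026.

[2] V. Giovannetti, S. Lloyd, L. Maccone. Quantum random access memory. *Phys. Rev. Lett.* 100:160501, 2008.

[3] O. Goldreich, R. Ostrovsky. Software protection and simulation on oblivious RAMs. *J. ACM* 43(3), 1996.

[4] V. Giovannetti, S. Lloyd, L. Maccone. Quantum private queries. *Phys. Rev. Lett.* 100:230502, 2008.

[5] A. Broadbent, J. Fitzsimons, E. Kashefi. Universal blind quantum computation. FOCS 2009.

[6] P. Ananth, D. Bhardwaj, A. Gulati. A note on single-server QPIR from one-way functions. Cryptology ePrint 2026/1524.

[7] W.-K. Lin, E. Mook, D. Wichs. Doubly efficient private information retrieval and fully homomorphic RAM computation from Ring LWE. STOC 2023.

[8] E. Boyle, Y. Ishai, R. Pass, M. Wootters. Can we access a database both locally and privately? TCC 2017.

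[9] R. Canetti, J. Holmgren, S. Richelson. Towards doubly efficient private information retrieval. TCC 2017.

[10] C. Chen, Y. Ishai, A. Jain, T. Mour, A. Rosen, C. Xing. Doubly-efficient secret-key PIR with low storage overhead. Cryptology ePrint 2026/1480.

[11] N. Bitansky, N. Mazor. Secret-key PIR from one-way functions. Cryptology ePrint 2026/865.

[12] W.-K. Lin, E. Mook, D. Wichs. Black box crypto is useless for doubly efficient PIR. EUROCRYPT 2025.

[13] D. Beaver, J. Feigenbaum. Hiding instances in multioracle queries. STACS 1990.

[14] I. Kerenidis, R. de Wolf. Quantum symmetrically-private information retrieval. *Inf. Process. Lett.* 90(3), 2004.

[15] M. Ben-Or, C. Crépeau, D. Gottesman, A. Hassidim, A. Smith. Secure multiparty quantum computation with (only) a strict honest majority. FOCS 2006.

[16] D. Aharonov, M. Ben-Or, E. Eban, U. Mahadev. Interactive proofs for quantum computations. arXiv:1704.04487, 2017.

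[17] H. Barnum, C. Crépeau, D. Gottesman, A. Smith, A. Tapp. Authentication of quantum messages. FOCS 2002.

[18] P. Hayden, D. Leung, D. Mayers. The universal composable security of quantum message authentication with key recycling. QCrypt 2011.

[19] C. Portmann. Quantum authentication with key recycling. EUROCRYPT 2017.

[20] Y. Dulek, F. Speelman. Quantum ciphertext authentication and key recycling with the trap code. arXiv:1804.02237, 2018.

[21] M. Zhandry. How to construct quantum random functions. FOCS 2012.

[22] J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.

[23] S. Aaronson, A. Ambainis. Forrelation: A problem that optimally separates quantum from classical computing. STOC 2015.

[24] S. Bravyi, D. Gosset, D. Grier, L. Schaeffer. Classical algorithms for Forrelation. arXiv:2102.06963, 2021.

## A Detailed Proof of Theorem 11

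The proof first shows that, even for a fixed key, all addresses probe each cell with nearly the same probability. It then follows the sampling argument of Katz and Trevisan [22], with an estimator of the kind used to simulate quantum queries classically [23, 24].

Let $D$ be uniformly random, let $K$ be the client's string, and let $\varepsilon\le S^{-3}/128$ bound the error. Purify the client, and let $\psi_{K,i}$ be the state it prepares on input $|i\rangle|0^m\rangle$. Let $\Pi_y$ project onto the event that cell $y$ is among the $q$ transmitted addresses. Put
$$\beta_{K,i}(y)=\|\Pi_y\psi_{K,i}\|^2,\qquad\text{so that}\qquad\sum_y\beta_{K,i}(y)\le q .$$

**Step 1: Probe probabilities barely depend on the address.** Fix a cell $y$ and addresses $i,i'$. The adversary prepares a control qubit in $|+\rangle$ and queries $i$ and then $i'$. In each query it applies $I-2\Pi_y$ controlled on that qubit, followed by the honest lookups. At the end, whether or not an abort occurred, it measures the qubit in the Hadamard basis.

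By exact correctness, the honestly returned state lies in the accepting subspace. A query on $i$ therefore multiplies the off-diagonal entry of the control qubit by $1-2\beta_{K,i}(y)$ on the accepting branch, and by 0 on the aborting branch. The $\pm1$ outcome has expectation
$$F(i,i')=\mathbb E_K\big[(1-2\beta_{K,i}(y))(1-2\beta_{K,i'}(y))\big].$$
In the ideal experiment, the expectation does not depend on $i$ or $i'$. Each $F(i,i')$ is within $2\varepsilon$ of that common value. Hence
$$4\,\mathbb E_K\big(\beta_{K,i}(y)-\beta_{K,0}(y)\big)^2=F(i,i)+F(0,0)-2F(i,0)\le8\varepsilon. \tag{11}$$

Set $\mu=S^{-2q/(2q+1)}\ge1/S$. Call $y$ *heavy* if $\beta_{K,0}(y)>\mu/2$, and *light* otherwise. The heavy cells are determined by $K$, and there are at most $2q/\mu$ of them.

Call $K$ *good for $i$* if every light cell has $\beta_{K,i}(y)\le\mu$. By (11), Markov's inequality and a union bound over cells, $K$ fails to be good for $i$ with probability at most $8\varepsilon S/\mu^2\le1/16$.

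**Step 2: A small sample predicts each record.** Let $\nu=\min\{1,(32q\mu)^{1/(2q)}\}$. Form two samples $\Sigma,\Sigma'$ using independent coins. Each contains every heavy cell, and contains each light cell independently with probability $\nu$. Since $(32q)^{1/(2q)}\le6$,
$$\mathbb E|\Sigma\cup\Sigma'|\le2q/\mu+2\nu S\le14\,q\,S^{2q/(2q+1)}. \tag{12}$$

Fix $D$, the layout, an address $i$, and a key that is good for $i$. Decompose the honestly returned state according to the tuple $Y$ of physical addresses:
$$\phi=\sum_Y\sqrt{\pi_Y}\,\phi_Y .$$
The sum ranges over tuples with $\pi_Y>0$, and the $\phi_Y$ are orthonormal. The term for $Y$ is determined by $K$, $i$ and the contents of the cells in $Y$. By correctness, there is a Hermitian operator $J$, determined by $K$ and $i$, with $\|J\|\le1$ and $\langle\phi|J|\phi\rangle=(-1)^{D[i]_1}$. Here $D[i]_1$ is the first bit of the record.

Let $\overline Y$ be the set of light cells in $Y$, and define
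$$\phi_\Sigma=\sum_{Y:\ \overline Y\subseteq\Sigma}\nu^{-|\overline Y|}\sqrt{\pi_Y}\,\phi_Y .$$
This vector can be computed from $K$, $i$ and the sampled cells, and its mean is $\phi$. Put $\Delta=\phi_\Sigma-\phi$ and $\Gamma=\mathbb E|\Delta\rangle\langle\Delta|$. In the basis $\{\phi_Y\}$,
$$\Gamma_{YY'}=\sqrt{\pi_Y\pi_{Y'}}\,\big(\nu^{-|\overline Y\cap\overline{Y'}|}-1\big)\ge0 .$$
Thus $\mathrm{Tr}\,\Gamma\le\nu^{-q}-1$.

For fixed $Y$, goodness implies that the tuples $Y'$ sharing a light cell with $Y$ have total probability at most $q\mu$. Therefore
$$\sum_{Y'}\Gamma_{YY'}\sqrt{\pi_{Y'}}\le q\mu\nu^{-q}\sqrt{\pi_Y},$$
and the Schur test gives $\|\Gamma\|\le q\mu\nu^{-q}$.

Define $\Delta'$ from $\Sigma'$ in the same way. Then
$$\langle\phi_\Sigma|J|\phi_{\Sigma'}\rangle-(-1)^{D[i]_1}=\langle\Delta|J|\phi\rangle+\langle\phi|J|\Delta'\rangle+\langle\Delta|J|\Delta'\rangle .$$
The three terms are uncorrelated, because $\Delta$ and $\Delta'$ are independent and have mean zero. The mean squared error is at most
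$$2\|\Gamma\|+\|\Gamma\|\,\mathrm{Tr}\,\Gamma\le2q\mu\nu^{-2q}.$$
If $\nu<1$, the right side equals $1/16$. If $\nu=1$, then $\Gamma=0$ and the estimate is exact. In either case, the sign of the real part of the estimate gives $D[i]_1$ with probability at least $15/16$. Accounting for keys that are not good, each bit $D[i]_1$ is predicted with probability at least $7/8$.

**Step 3: Counting information.** The sampling coins are independent of $D$. Given the coins, $K$ and the sampled contents together have entropy at most $k+B\,\mathbb E|\Sigma\cup\Sigma'|$.

They predict each of $N$ independent uniform bits with probability at least $7/8$. The binary entropy of $1/8$ is below $2/3$, so Fano's inequality shows that they carry at least $N/3$ bits of information about $D$. Combining this with (12) proves the theorem. ∎
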